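\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thm*}{Theorem}
\newenvironment{defi}{\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notation}. }{\par\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\par\medskip}
\newenvironment{ques}{\medskip\noindent{\sc Question}. }{\par\medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Ovals with only hyperbolic periodic orbits]{Strictly convex billiards whose periodic orbits are all hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the billiard version of Poincar\'e's problem on stable closed geodesics: does every convex table with positive curvature carry a periodic orbit that is not hyperbolic? We show that the answer is no, by constructing $C^2$ tables with positive curvature whose periodic orbits are all hyperbolic. The ratio of the largest to the smallest curvature can be taken arbitrarily close to $2$, and this constant is optimal. We also prove that no such table is of class $C^4$.
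\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{SecIntro}

This article deals with the billiard inside an {\sl oval}, that is, a simple closed plane curve $\Gamma$ of class $C^2$ whose curvature $\kappa$ is positive. The billiard map $f$ of an oval is an area preserving $C^1$ twist map of the open annulus. An orbit of period $q$ is {\sl hyperbolic} if the trace of $Df^q$ along it has absolute value larger than $2$. Otherwise it is elliptic or parabolic.

Poincar\'e \cite{Poi05} looked for a stable closed geodesic on every convex surface, and Birkhoff \cite{Bir27} introduced convex billiards as a limiting case of these geodesic flows. In a disc, all the periodic orbits are parabolic. In any other ellipse, the minor axis is a stable orbit. Birkhoff proved that every oval has infinitely many periodic orbits, and Poincar\'e's problem then takes the following form.
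\begin{center}
\it Does every oval have a periodic orbit that is not hyperbolic?
\end{center}
The orbits of period two do not suffice, since they can all be hyperbolic, see Kozlov \cite{Koz00} and Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho \cite{DOP03}. The classical chaotic convex tables, such as the stadium of Bunimovich \cite{Bun79}, are not $C^2$, and the stadium has parabolic orbits. We refer to \cite{Gut12} for the open questions on hyperbolicity in convex tables. As far as we know, no oval was known in which the orbits of all periods are hyperbolic. Our aim is to construct such ovals and to determine how round they can be.

\begin{nota}
We fix an origin inside the table and write an oval as $t\in\T=\R/2\pi\Z\mapsto r(t)e^{\ii t}$. The $C^k$ distance between two ovals is the $C^k$ distance between their functions $r$, and $\kappa$ is seen as a function of $t$. The {\sl pinching} of an oval is the ratio $\max\kappa/\min\kappa$.
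\end{nota}

Our first statement reduces the problem to finitely many periods.

\begin{theorem}\label{Tkey}
Let $\Gamma$ be an oval with curvature $\kappa$ and pinching at most $\Lambda$, and let $N\geq 30\sqrt\Lambda$ be an integer. Assume that all the periodic orbits of $\Gamma$ with period less than $N$ are hyperbolic. Then, arbitrarily $C^1$-close to $\Gamma$, there is an oval whose periodic orbits are all hyperbolic and whose curvature $\tilde\kappa$ satisfies
$$\big\|\log(\tilde\kappa/\kappa)\big\|_\infty\leq \frac{20\sqrt\Lambda}{N}.$$
\end{theorem}

The short orbits can be treated close to the circle. This gives a negative answer to the question.

\begin{theorem}\label{Tmain}
For every $\Lambda>2$ there exists an oval with pinching less than $\Lambda$ whose periodic orbits are all hyperbolic. It can be chosen arbitrarily $C^1$-close to the unit circle.
\end{theorem}

A hyperbolic periodic orbit of an area preserving $C^1$ map has a non-trivial unstable manifold. Hence we deduce the following.

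\begin{cor}
There exist ovals with no Lyapunov stable periodic orbit.
\end{cor}

The constant $2$ in Theorem \ref{Tmain} is optimal.

\begin{proposition}\label{Ppinch}
An oval with pinching at most $2$ has a non-hyperbolic orbit of period two.
\end{proposition}

Some restriction on the regularity is also necessary.

\begin{theorem}\label{Tsmooth}
Let $\Gamma$ be an oval of class $C^4$. For every large enough $q$, it has a non-hyperbolic orbit of least period $q$.
\end{theorem}

\begin{remk}
For $C^\infty$ ovals, Theorem \ref{Tsmooth} is what one expects from the normal forms near the boundary of Lazutkin \cite{Laz73} and of Marvizi and Melrose \cite{MM82}. Our proof uses only the linearization of Lazutkin's adiabatic invariant, which is why four derivatives are enough.
\end{remk}

Our results leave the intermediate regularities open.

\begin{ques}
What is the supremum of the numbers $\nu\in[2,4]$ such that some oval of class $C^\nu$ has only hyperbolic periodic orbits?
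\end{ques}

Let us explain the method and its origin. An elliptic orbit cannot be removed by a small perturbation, but its multipliers can be pushed through $-1$. This creates new elliptic orbits, whose periods are at least twice as large, and the operation is repeated forever. Cascades of this kind go back to Bowen and Franks \cite{BF76} and to Franks and Young \cite{FY81}, who used them to avoid sinks and sources in the disc. The closest work is the recent preprint \cite{Reeb26}, which constructs a strictly convex $C^2$ hypersurface of $\R^4$ without elliptic closed characteristics. The scheme that treats at once all the periods in $[N,2N)$, and makes the elliptic orbits negative hyperbolic without moving them, appears there. Changing the derivative of a billiard map through the curvature at the vertices of an orbit is also a known device, see \cite{DOP07, Vis15}.

Three points are specific to our setting. The perturbations cannot be localized in phase space, because a change of the boundary acts on all the trajectories that hit it. The estimates must be uniform for orbits that are almost tangent to the boundary. Finally, the curvature must stay positive, and even in an optimal range, during the first steps of the cascade, which are not small.

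\medskip

\noindent{\it Organisation of the paper.} Section \ref{SecTrace} describes how the trace of a periodic orbit depends on the curvature at its vertices. In Section \ref{SecFlip} we find curvatures that make a given orbit hyperbolic, using a minimax estimate for long orbits and barriers for short ones. These curvatures are realized by actual ovals in Section \ref{SecSurgery}, where Theorem \ref{Tkey} is proved. The other statements are proved in Section \ref{SecAppl}.

\section{On the trace of a periodic orbit}\label{SecTrace}

\subsection{Some classical facts}

We refer to \cite{KT91} for the basic theory. The curvature of an oval is
\begin{equation}\label{Ecurv}
\kappa=\frac{r^2+2r'^2-rr''}{(r^2+r'^2)^{3/2}}.
\end{equation}
An {\sl orbit of period} $q\geq2$ is a sequence $x=(x_i)_{i\in\Z/q\Z}$ of points of $\T$, with $x_i\neq x_{i+1}$, that is a critical point of the perimeter of the inscribed polygon. The $x_i$ are its {\sl vertices}. The period need not be the least one; when it is, $x$ is {\sl primitive}. A vertex $x_i$ is {\sl simple} if $x_j\neq x_i$ for all $j\neq i$ in $\Z/q\Z$. Two primitive orbits are {\sl distinct} if they do not differ only by a shift or a reversal of the indices.

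We denote by $\ell_i$ the length of the chord from $x_i$ to $x_{i+1}$, and by $\theta_i\in(0,\pi)$ the angle between this chord and the tangent at $x_i$. By Blaschke's rolling theorem \cite{Bla16}, a disc of radius $1/\max\kappa$ that is internally tangent to $\Gamma$ is contained in the table. Hence
\begin{equation}\label{Eroll}
\ell_i\geq\frac{2\sin\theta_{i+1}}{\max\kappa}.
\end{equation}

We will keep the polygon and the tangents at its vertices fixed, and consider the curvatures $k=(k_1,\dots,k_q)$ at the vertices as parameters. We set $m_i=2k_i/\sin\theta_i$. If $s_i$ denotes the arc length at the $i$-th vertex and $u_i=\sin\theta_i\,\delta s_i$, the Hessian of the perimeter is
$$\sum_{i=1}^q\Big(\frac{(u_i+u_{i+1})^2}{\ell_i}-m_iu_i^2\Big).$$
The linearized orbits are thus the solutions $(u_i)_{i\in\Z}$ of the Jacobi equation
\begin{equation}\label{EJacobi}
\frac{u_{i-1}+u_i}{\ell_{i-1}}+\frac{u_i+u_{i+1}}{\ell_i}=m_iu_i.
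\end{equation}
With $w_i=(u_i+u_{i+1})/\ell_i$, this equation reads
$$\begin{pmatrix}u_{i+1}\\ w_i\end{pmatrix}=T_i\begin{pmatrix}u_i\\ w_{i-1}\end{pmatrix},\qquad
T_i=\begin{pmatrix}\ell_im_i-1&-\ell_i\\ m_i&-1\end{pmatrix}\in \mathrm{SL}(2,\R).$$

\begin{nota}
The matrices $M_i=T_{i+q-1}\cdots T_{i+1}T_i$ are conjugate to one another. Their common trace is denoted by $\Delta_x(k)$. If $g$ is a function on $\T$, we write $g(x)=(g(x_1),\dots,g(x_q))$.
\end{nota}

The trace of $Df^q$ along $x$ is $\Delta_x(\kappa(x))$. It does not change if the indices are shifted or reversed. The Hessian is degenerate if and only if \eqref{EJacobi} has a non-zero $q$-periodic solution, that is, if and only if $\Delta_x(k)=2$. For a fixed $k$, the number $\Delta_x(k)$ depends only on the $\ell_i$ and the $\theta_i$.

\subsection{Compactness and genericity}

\begin{lemma}\label{Lcompact}
Let $(\Gamma_n)$ be ovals that converge to an oval $\Gamma$ in the $C^1$ topology, and let $x^n$ be an orbit of period $q$ of $\Gamma_n$. Then a subsequence of $(x^n)$ converges to an orbit $x$ of period $q$ of $\Gamma$. Along this subsequence, $\Delta_{x^n}(k^n)\to\Delta_x(k)$ whenever $k^n\to k$.
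\end{lemma}

\begin{proof}
We can assume that the vertices and the directions of the chords converge. It is enough to prove that no chord shrinks to a point. Suppose that one does. Its limit direction is tangent to $\Gamma$. By the reflection law, the next chord has the same oriented limit direction. A tangent line meets $\Gamma$ only once, so this chord shrinks too. By induction, all the chords have the same oriented limit direction. This is impossible for closed polygons.
\end{proof}

\begin{defi}
A $C^\infty$ oval is {\sl generic} if
\begin{itemize}
\item $\Delta_x(\kappa(x))\neq2$ for every periodic orbit $x$;
\item two distinct primitive orbits have no common vertex;
\item every primitive orbit has a simple vertex.
\end{itemize}
\end{defi}

\begin{thm*}[Stojanov \cite{Sto87}, Petkov and Stojanov \cite{PS87}, see also \cite{PS92}]
The generic ovals are $C^\infty$-dense among the $C^\infty$ ovals.
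\end{thm*}

Concerning the third property, these authors prove more: generically, a primitive orbit is either $(y_1,\dots,y_q)$ or $(y_0,y_1,\dots,y_n,y_{n-1},\dots,y_1)$, with pairwise different points $y_i$. In the second case $y_0$ is simple.

By Lemma \ref{Lcompact}, a generic oval has finitely many orbits of each period. Its non-hyperbolic orbits have their trace in $[-2,2)$.

\subsection{Hyperbolicity with a margin}

\begin{defi}
Let $\mu\geq0$. An oval is {\sl $(N,\mu)$-hyperbolic} if $|\Delta_x(k)|>2$ for every orbit $x$ of period less than $N$ and every positive vector $k$ such that $|\log(k_i/\kappa(x_i))|\leq\mu$ for all $i$.
\end{defi}

\begin{lemma}\label{Lmargin}
\begin{enumerate}
\item An $(N,0)$-hyperbolic oval is $(N,\mu)$-hyperbolic for some $\mu>0$.
\item The set of $(N,\mu)$-hyperbolic ovals is $C^2$-open.
\item Let $\Gamma$ be $(N,\mu)$-hyperbolic. There exists $\delta>0$ such that every oval with $\|\tilde r-r\|_{C^1}\leq\delta$ and $\|\log(\tilde\kappa/\kappa)\|_\infty\leq\mu$ is $(N,0)$-hyperbolic.
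\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be $(N,\mu)$-hyperbolic, with $\mu=0$ in case (1). If one of the statements fails at $\Gamma$, we find ovals $\Gamma_n$ that converge to $\Gamma$ in the $C^1$ topology, orbits $x^n$ of $\Gamma_n$ with a common period less than $N$, and positive vectors $k^n$ such that
$$|\Delta_{x^n}(k^n)|\leq2\quad\text{and}\quad\limsup_{n\to\infty}\max_i\big|\log(k^n_i/\kappa(x_i^n))\big|\leq\mu.$$
Here $\kappa$ is the curvature of $\Gamma$. By Lemma \ref{Lcompact}, a limit point $(x,k)$ of $(x^n,k^n)$ contradicts the $(N,\mu)$-hyperbolicity of $\Gamma$.
\end{proof}

\subsection{Monotonicity of the trace}

The following lemma is a classical fact of Floquet theory. We prove it in the form that we need.

\begin{lemma}\label{Lmono}
If $|\Delta_x(k)|<2$, the partial derivatives of $\Delta_x$ at $k$ are all positive or all negative. If $\Delta_x(k)=-2$ and $M_1\neq-\Id$, they are all non-negative or all non-positive, and one of them is not zero.
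\end{lemma}

\begin{proof}
When $m_i$ is replaced by $m_i+\eta$, the matrix $M_i$ is replaced by
\begin{equation}\label{Eshear}
M_i\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}.
\end{equation}
Hence $\partial\Delta_x/\partial m_i=-B_i(e)$, where $e=(0,1)$ and $B_i$ is the quadratic form $B_i(v)=\det(M_iv,v)$. The discriminant of $B_i$ is $\Delta_x(k)^2-4$, and $B_i=0$ only if $M_i=\pm\Id$. So $B_i$ is definite in the first case, and semi-definite of rank one in the second case. As $B_{i+1}\circ T_i=B_i$, all these forms have the same sign. Finally, $T_i^{-1}e=(\ell_i,\ell_im_i-1)$ is not collinear to $e$. Thus $B_i(e)$ and $B_{i+1}(e)=B_i(T_i^{-1}e)$ do not both vanish.
\end{proof}

\section{Flips of a periodic orbit}\label{SecFlip}

In this section, $x$ is an orbit of period $q$ of an oval. We assume that the vertex $x_1$ is simple and that $\Delta_x(\kappa(x))\in[-2,2)$. Inequalities between vectors are meant coordinate by coordinate.

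\begin{defi}
A vector $k\in\R^q$ is {\sl admissible} if $k>0$ and $k_i=k_j$ whenever $x_i=x_j$. A {\sl flip} of $x$ is an admissible vector $k$ such that $\Delta_x(k)<-2$ and $\Delta_x<2$ on the whole segment $[\kappa(x),k]$.
\end{defi}

\begin{lemma}\label{Lopen}
Let $k^*$ be admissible with $\Delta_x(k^*)=-2$. Arbitrarily close to $k^*$, there are admissible vectors of the form $k=\sigma\cdot(k_1^*+\eta,k_2^*,\dots,k_q^*)$ with $\Delta_x(k)<-2$. If moreover $\Delta_x<2$ on $[\kappa(x),k^*]$, then $k^*$ is a limit of flips of $x$.
\end{lemma}

\begin{proof}
These vectors are admissible because $x_1$ is simple. If $M_1\neq-\Id$ at $k^*$, we take $\eta=0$. Otherwise we take a small $\eta\neq0$. In both cases, by \eqref{Eshear}, at $(k_1^*+\eta,k_2^*,\dots,k_q^*)$ the trace is $-2$ and $M_1\neq-\Id$. By Lemma \ref{Lmono}, the derivative of the trace with respect to $\sigma$ does not vanish at $\sigma=1$. This gives the first assertion. The second one follows because the condition ``$\Delta_x<2$ on $[\kappa(x),k]$'' is open in $k$.
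\end{proof}

\subsection{Long orbits}

The next estimate does not depend on the angles $\theta_i$.

\begin{proposition}\label{Plong}
Assume that the pinching is at most $\Lambda$ and that $q>\frac\pi2\sqrt\Lambda$. Then there exists $\sigma>0$ such that $\sigma\kappa(x)$ is a limit of flips of $x$ and
$$|\sqrt\sigma-1|\leq\frac{\pi\sqrt\Lambda}{2q}.$$
\end{proposition}

\begin{proof}
Let $m_j=2\kappa(x_j)/\sin\theta_j$. For $\alpha\in[0,\pi]$, we consider two Hermitian forms on the space of $q$-periodic complex sequences:
$$A_\alpha(v)=\sum_{j=1}^q\frac{|v_j+e^{\ii\alpha/q}v_{j+1}|^2}{\ell_j},\qquad P(v)=\sum_{j=1}^qm_j|v_j|^2.$$
Let $0\leq\sigma_1(\alpha)\leq\dots\leq\sigma_q(\alpha)$ be the eigenvalues of $A_\alpha$ with respect to $P$. A sequence $v\neq0$ is an eigenvector for $\sigma$ if and only if $u_j=e^{\ii j\alpha/q}v_j$ solves \eqref{EJacobi} for the curvatures $\sigma\kappa(x)$. Since $u_{j+q}=e^{\ii\alpha}u_j$, we obtain
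\begin{equation}\label{Eband}
\sigma\in\{\sigma_1(\alpha),\dots,\sigma_q(\alpha)\}\quad\Longleftrightarrow\quad\Delta_x(\sigma\kappa(x))=2\cos\alpha.
\end{equation}
By \eqref{Eroll}, we have $\ell_jm_{j+1}\geq4/\Lambda$. The triangle inequality then gives
$$\Big|\sqrt{A_\alpha(v)}-\sqrt{A_\beta(v)}\Big|\leq\frac{|\alpha-\beta|}{q}\Big(\sum_{j=1}^q\frac{|v_{j+1}|^2}{\ell_j}\Big)^{1/2}\leq\frac{|\alpha-\beta|\sqrt\Lambda}{2q}\sqrt{P(v)}.$$
The number $\sqrt{\sigma_n(\alpha)}$ is the minimum, over the subspaces of dimension $n$, of the maximum of $\sqrt{A_\alpha/P}$ on the subspace. Hence, for every $n$,
\begin{equation}\label{ELip}
\Big|\sqrt{\sigma_n(\alpha)}-\sqrt{\sigma_n(\beta)}\Big|\leq\frac{|\alpha-\beta|\sqrt\Lambda}{2q}.
\end{equation}

We write $\Delta_x(\kappa(x))=2\cos\alpha_0$ with $\alpha_0\in(0,\pi]$. By \eqref{Eband}, $\sigma_n(\alpha_0)=1$ for some $n$. We set $\sigma=\sigma_n(\pi)$. The required bound follows from \eqref{ELip}, and it implies $\sigma>0$. We have $\Delta_x(\sigma\kappa(x))=-2$. Every number between $1$ and $\sigma$ is of the form $\sigma_n(\alpha)$ with $\alpha\in[\alpha_0,\pi]$, so $\Delta_x\leq2\cos\alpha_0<2$ on $[\kappa(x),\sigma\kappa(x)]$. We conclude by Lemma \ref{Lopen}.
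\end{proof}

\subsection{Flips between two barriers}

\begin{proposition}\label{Pbarrier}
Let $k^-$ and $k^+$ be admissible vectors with $k^-<\kappa(x)<k^+$ and $|\Delta_x(k^\pm)|>2$. Then $x$ has a flip $k$ such that $k^-<k<k^+$.
\end{proposition}

\begin{proof}
If $\Delta_x(\kappa(x))=-2$, we apply Lemma \ref{Lopen} to $k^*=\kappa(x)$. Otherwise, by Lemma \ref{Lmono}, the trace starts by decreasing along one of the two segments from $\kappa(x)$ to $k^-$ and from $\kappa(x)$ to $k^+$. By the same lemma, its derivative along this segment does not vanish as long as the trace is in $(-2,2)$. At the endpoint, the trace is outside $[-2,2]$. Hence it decreases until it reaches $-2$ at an interior point $k^*$ of the segment. We have $k^-<k^*<k^+$, and Lemma \ref{Lopen} gives the result.
\end{proof}

\section{Surgery at the vertices and proof of Theorem \ref{Tkey}}\label{SecSurgery}

\subsection{Doubling the range of hyperbolic periods}

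Let $N\geq2$ and let $\Gamma$ be a generic $(N,0)$-hyperbolic oval. We list its distinct primitive non-hyperbolic orbits of period less than $2N$, and we call them the {\sl bad orbits}. There are finitely many of them, their periods are in $[N,2N)$, and their sets of vertices are disjoint. Let $V\subset\T$ be the set of all their vertices. We assume that a flip has been chosen for each bad orbit. As flips are admissible, this assigns a number $k_p>0$ to every $p\in V$.

\begin{proposition}\label{Pdouble}
There is a sequence $(\Gamma_n)$ of $C^\infty$ ovals, defined for large $n$, that converges to $\Gamma$ in the $C^1$ topology and has the following properties.
\begin{enumerate}
\item $\Gamma_n$ coincides with $\Gamma$ outside the intervals $[p-e^{-n},p+e^{-n}]$, $p\in V$.
\item On $[p-e^{-n},p+e^{-n}]$, the distance from the curvature of $\Gamma_n$ to the interval with endpoints $\kappa(p)$ and $k_p$ tends uniformly to $0$.
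\item For large $n$, the ovals $\Gamma_n$ and $\Gamma$ have the same orbits of period less than $2N$, and $\Gamma_n$ is $(2N,0)$-hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{First step: construction.} We use a logarithmic cut-off. Let $\chi:\R\to[0,1]$ be a smooth function that is $0$ on $(-\infty,1]$ and $1$ on $[2,+\infty)$. We set
$$\chi_n(\xi)=\chi\Big(-\frac{\log|\xi|}{n}\Big),\quad\chi_n(0)=1,\qquad h_n(\xi)=\frac12\xi^2\chi_n(\xi).$$
The function $h_n$ is smooth and supported in $[-e^{-n},e^{-n}]$. Since $\xi\chi_n'(\xi)$ and $\xi^2\chi_n''(\xi)$ are $O(1/n)$ uniformly in $\xi$, we have
\begin{equation}\label{Ecut}
h_n'(\xi)=\xi\big(\chi_n(\xi)+O(1/n)\big),\qquad h_n''(\xi)=\chi_n(\xi)+O(1/n).
\end{equation}
By \eqref{Ecurv}, the curvature is a non-constant affine function of $r''$ when $r$ and $r'$ are fixed. For $p\in V$, let $c_p$ be the number such that replacing $r''(p)$ by $r''(p)+c_p$ changes $\kappa(p)$ into $k_p$. We define $\Gamma_n$ by
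$$r_n(t)=r(t)+\sum_{p\in V}c_ph_n(t-p).$$
Then $r_n\to r$ in $C^1$ and (1) holds. By \eqref{Ecut}, uniformly for $|\xi|\leq e^{-n}$,
$$\kappa_n(p+\xi)=\kappa(p)+\chi_n(\xi)\big(k_p-\kappa(p)\big)+o(1).$$
This gives (2), and shows that $\Gamma_n$ is an oval for large $n$.

At $p\in V$, the curve $\Gamma_n$ is tangent to $\Gamma$ and has curvature exactly $k_p$. So the bad orbits are hyperbolic orbits of $\Gamma_n$. A proper iterate of a bad orbit has period at least $2N$. Hence, up to shift and reversal, any other orbit of $\Gamma$ of period less than $2N$ is a hyperbolic primitive orbit or an iterate of one. By genericity it has no vertex in $V$. For large $n$, the two ovals coincide in a fixed neighbourhood of its vertices, and it is a hyperbolic orbit of $\Gamma_n$.

\medskip
\noindent\textit{Second step: there is no new orbit of period less than $2N$.} Suppose that, for infinitely many $n$, the oval $\Gamma_n$ has an orbit $y^n$ of period $q<2N$ that is not an orbit of $\Gamma$. By Lemma \ref{Lcompact}, we can assume that $y^n$ converges to an orbit $x$ of $\Gamma$. If $x$ had no vertex in $V$, then $y^n$ would be an orbit of $\Gamma$ for large $n$. So, after relabelling, $x$ is a bad orbit. Let $k$ be its flip.

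We set $\xi^n=y^n-x\in\R^q$ and $a_n=\|\xi^n\|>0$. Up to a subsequence, $\xi^n/a_n$ converges to a vector $\zeta$ and $\chi_n(a_n)$ converges to some $\tau\in[0,1]$. We claim that for every $i$
\begin{equation}\label{Efreeze}
h_n(\xi_i^n)=\frac\tau2(\xi_i^n)^2+o(a_n),\qquad h_n'(\xi^n_i)=\tau\xi_i^n+o(a_n).
\end{equation}
The first equality holds because $h_n(\xi^n_i)$ and $(\xi_i^n)^2$ are $O(a_n^2)$. If $\zeta_i=0$, then $\xi_i^n$ and $h_n'(\xi_i^n)$ are $o(a_n)$, which gives the second one. If $\zeta_i\neq0$, then $\log|\xi_i^n|-\log a_n$ is bounded. Hence $\chi_n(\xi_i^n)=\chi_n(a_n)+O(1/n)$, and we conclude by \eqref{Ecut}.

The gradient of the perimeter at a configuration $y$ close to $x$ is a smooth function of $y$ and of the values at the $y_i$ of the radial function and of its derivative. Let $G(y)$ be this gradient when, near each vertex $p$ of $x$, the radial function is $r(t)+\frac\tau2c_p(t-p)^2$. Since $y^n$ is an orbit of $\Gamma_n$, \eqref{Efreeze} gives $G(y^n)=o(a_n)$. On the other hand $G(x)=0$, and $DG(x)$ is the Hessian of the perimeter for the curvatures $(1-\tau)\kappa(x)+\tau k$. It is invertible because $\Delta_x<2$ on $[\kappa(x),k]$. Thus $\|G(y^n)\|\geq ca_n$ for some $c>0$ and all large $n$, a contradiction.
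\end{proof}

\begin{remk}
The orbits of period less than $N$ have no vertex in $V$. So, if $\Gamma$ is $(N',\mu)$-hyperbolic for some $N'\leq N$, then so is $\Gamma_n$ for large $n$, with the same $\mu$.
\end{remk}

\subsection{Proof of Theorem \ref{Tkey}}

We fix $\delta\in(0,\min r)$ and set $N_j=2^jN$. We construct generic ovals $\Gamma^j$, with radial functions $r^j$ and curvatures $\kappa^j$, and positive numbers $\mu_j$ and $\delta_j$, such that for every $j\geq0$:
\begin{enumerate}
\item[(i)] $\Gamma^j$ is $(N_i,\mu_i)$-hyperbolic for every $i\leq j$;
\item[(ii)] $\delta_j$ satisfies Lemma \ref{Lmargin}(3) for $\Gamma^j$ and for all the pairs $(N_i,\mu_i)$ with $i\leq j$;
\item[(iii)] $\|r^j-r\|_{C^1}<\delta$, and $\|r^j-r^i\|_{C^1}<\min(\delta_i,2^{-i})$ for every $i<j$;
\item[(iv)] $\|\log(\kappa^0/\kappa)\|_\infty<\sqrt\Lambda/N$, and $\|\log(\kappa^{j}/\kappa^{j-1})\|_\infty<8\sqrt\Lambda/N_{j-1}$ if $j\geq1$.
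\end{enumerate}
For $\Gamma^0$ we take a generic oval that is $C^2$-close enough to $\Gamma$. Lemma \ref{Lmargin} provides $\mu_0$ and $\delta_0$.

Assume that the construction is done up to rank $j$. By (iv),
\begin{equation}\label{Etotal}
\|\log(\kappa^j/\kappa)\|_\infty\leq\frac{17\sqrt\Lambda}{N}\leq\frac{17}{30}<\log2,
\end{equation}
so the pinching of $\Gamma^j$ is at most $4\Lambda$. Let $x$ be a primitive non-hyperbolic orbit of $\Gamma^j$ with period in $[N_j,2N_j)$. By Proposition \ref{Plong}, some $\sigma\kappa^j(x)$ is a limit of flips of $x$, where
$$|\sqrt\sigma-1|\leq\frac{\pi\sqrt\Lambda}{N_j}\leq\frac\pi{30},\quad\text{and then}\quad|\log\sigma|\leq\frac{2\pi}{1-\pi/30}\cdot\frac{\sqrt\Lambda}{N_j}<\frac{8\sqrt\Lambda}{N_j}.$$
We can therefore choose a flip $k$ of $x$ with $|\log(k_i/\kappa^j(x_i))|<8\sqrt\Lambda/N_j$ for all $i$. We apply Proposition \ref{Pdouble} to $\Gamma^j$, $N_j$ and these flips. For large $n$, the resulting oval satisfies the inequalities (iii) and (iv) of rank $j+1$. By the above remark, it is $(N_i,\mu_i)$-hyperbolic for $i\leq j$. By Lemma \ref{Lmargin}(1), it is $(N_{j+1},\mu_{j+1})$-hyperbolic for some $\mu_{j+1}>0$. These finitely many conditions are $C^2$-open, so they hold for a nearby generic oval $\Gamma^{j+1}$. Choosing $\delta_{j+1}$ as in (ii) completes the induction.

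By (iii), $r^j$ converges in $C^1$ to a positive function $\tilde r$ with $\|\tilde r-r\|_{C^1}\leq\delta$. By (iv), $\kappa^j$ converges uniformly to a positive function $\tilde\kappa$. By \eqref{Ecurv}, $(r^j)''$ then converges uniformly. So $\tilde r$ defines an oval $\tilde\Gamma$ with curvature $\tilde\kappa$, and \eqref{Etotal} gives the bound in the statement.

Let us fix $i$. For $j\geq i$ large enough, we have $\|\log(\tilde\kappa/\kappa^j)\|_\infty\leq\mu_i$. We also have $\|\tilde r-r^j\|_{C^1}\leq\delta_j$. By (ii), $\tilde\Gamma$ is $(N_i,0)$-hyperbolic. As $i$ is arbitrary, all the periodic orbits of $\tilde\Gamma$ are hyperbolic. \qed

\section{Proofs of the other results}\label{SecAppl}

\subsection{Proof of Theorem \ref{Tmain}}

We fix $\varepsilon\in(0,\frac1{10})$ and an integer $N=2^J$ such that $20\sqrt3/N\leq\varepsilon$.

\medskip
\noindent\textit{First step: the circle.} For an orbit $x$ of period $q$ of the unit circle, all the angles are equal and $\ell_i=2\sin\theta_i$. Equation \eqref{EJacobi} becomes
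$$u_{i-1}+u_{i+1}=(4k_i-2)u_i.$$
So $\Delta_x$ is a function $D_q$ that depends only on $q$. We have $D_q(1+\varepsilon,\dots,1+\varepsilon)>2$. If all the $k_i$ are equal to $\cos^2\frac{\pi}{2q}\in[\frac12,1)$, then $4k_i-2=2\cos\frac\pi q$ and $D_q(k)=-2$. The first assertion of Lemma \ref{Lopen} uses only the existence of a simple vertex, so we can apply it to the regular $q$-gon. We obtain a vector
$$k^{(q)}=(b'_q,b_q,\dots,b_q)\quad\text{with}\quad b_q,b_q'\in(\tfrac12-\varepsilon,1)\quad\text{and}\quad D_q(k^{(q)})<-2.$$
We choose $\eta\in(0,\varepsilon)$ such that $b_q$ and $b_q'$ are less than $1-\eta$ for $2\leq q<N$.

\medskip
\noindent\textit{Second step: two barriers.} Let $\Gamma^1$ be a generic oval that is $C^2$-close to the unit circle, so that $|\kappa^1-1|<\eta$. By Lemma \ref{Lcompact}, if it is close enough, each of its orbits $x$ of period $q<N$ satisfies
$$\Delta_x(k^{(q)})<-2\quad\text{and}\quad\Delta_x(1+\varepsilon,\dots,1+\varepsilon)>2.$$
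The distinct primitive orbits of $\Gamma^1$ with period less than $N$ are finitely many, and their sets of vertices are disjoint. We label each of them so that $x_1$ is simple. Then $k^{(q)}$ is admissible for those of period $q$. Hence there is a continuous function $\kappa^-:\T\to(\frac12-\varepsilon,1-\eta)$ such that $\kappa^-(x)=k^{(q)}$ for each of these orbits. Let $\kappa^+$ be the constant function $1+\varepsilon$. We have $\kappa^-<\kappa^1<\kappa^+$. Since hyperbolicity is preserved by iteration, shift and reversal,
\begin{equation}\label{Ebarrier}
|\Delta_x(\kappa^\pm(x))|>2\quad\text{for every orbit $x$ of period less than $N$.}
\end{equation}
By Lemma \ref{Lcompact}, property \eqref{Ebarrier} holds, with the same functions $\kappa^\pm$, for all the ovals in a $C^1$-open neighbourhood $\mathcal U$ of $\Gamma^1$. We can take $\mathcal U$ as small as we wish.

\medskip
\noindent\textit{Third step: the short periods.} For $1\leq j\leq J$, we construct a generic $(2^j,0)$-hyperbolic oval $\Gamma^j\in\mathcal U$ with $\kappa^-<\kappa^j<\kappa^+$. There is no orbit of period one, so $\Gamma^1$ is suitable. Assume that $\Gamma^j$ is constructed and that $j<J$. By \eqref{Ebarrier} and Proposition \ref{Pbarrier}, every primitive non-hyperbolic orbit $x$ of period less than $2^{j+1}$ has a flip strictly between $\kappa^-(x)$ and $\kappa^+(x)$. We apply Proposition \ref{Pdouble} to these flips. For large $n$, the resulting oval is $(2^{j+1},0)$-hyperbolic and belongs to $\mathcal U$. Its curvature lies strictly between $\kappa^-$ and $\kappa^+$, because these two functions are continuous. These conditions are $C^2$-open, and we take for $\Gamma^{j+1}$ a nearby generic oval.

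\medskip
The oval $\Gamma^J$ is $(N,0)$-hyperbolic and its pinching is less than $(1+\varepsilon)/(\frac12-\varepsilon)<3$. As $N\geq30\sqrt3$, Theorem \ref{Tkey} provides an oval in $\mathcal U$ whose periodic orbits are all hyperbolic and whose pinching is at most
$$e^{2\varepsilon}\,\frac{1+\varepsilon}{\frac12-\varepsilon}.$$
This number tends to $2$ when $\varepsilon$ tends to $0$. \qed

\subsection{Proof of Proposition \ref{Ppinch}}

We use the classical stability criterion for orbits of period two, see \cite{KT91, Koz00}. Let $w(\varphi)$ be the width of the table in the direction $\varphi$. It is a $C^2$ function, and $w''+w$ is the sum of the radii of curvature at the two points of contact. At a minimum of $w$, these points form an orbit $x$ of period two, with chord length $\ell=\min w$ and radii of curvature $\rho_1,\rho_2$ such that $\ell\leq\rho_1+\rho_2$. Multiplying $T_2$ and $T_1$, we find
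$$\Delta_x(\kappa(x))=4\Big(\frac\ell{\rho_1}-1\Big)\Big(\frac\ell{\rho_2}-1\Big)-2=2+\frac{4\ell(\ell-\rho_1-\rho_2)}{\rho_1\rho_2}.$$
The last expression shows that the trace is at most $2$. By \eqref{Eroll} and the hypothesis, $\ell\geq2/\max\kappa\geq1/\min\kappa\geq\rho_i$. The middle expression then shows that the trace is at least $-2$. \qed

\subsection{Proof of Theorem \ref{Tsmooth}}

We now parametrize $\Gamma$ by the angle $\varphi$ of its tangent, and a dot denotes the derivative with respect to $\varphi$. The radius of curvature $\rho(\varphi)$ is $C^2$, so $g=\dot\rho/\rho$ is $C^1$. The billiard map lifts to the homeomorphism $F:(\varphi,\theta)\mapsto(\varphi_+,\theta_+)$ of $\R\times[0,\pi]$ defined by
\begin{equation}\label{Emap}
\varphi_+=\varphi+\theta+\theta_+,\qquad\int_{-\theta}^{\theta_+}\rho(\psi+u)\sin u\,du=0,
\end{equation}
where $\psi=\varphi+\theta$ is the direction of the chord. For $q\geq2$, let $\mathcal P_q$ be the projection in $\T\times[0,\pi]$ of the set of solutions of $F^q(\varphi,\theta)=(\varphi+2\pi,\theta)$. It is a compact subset of the open annulus, made of points of least period $q$.

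\begin{lemma}\label{Lindex}
The trace of $Df^q$ is at most $2$ at some point of $\mathcal P_q$.
\end{lemma}

\begin{proof}
The set $\mathcal P_q$ is not empty, by Birkhoff's theorem \cite{Bir27}. It is a Nielsen fixed point class of $f^q$ on the closed annulus. As $f^q$ is homotopic to a map without fixed points, the total index of this class is zero, see \cite{Jia83}. A fixed point with trace larger than $2$ is isolated and has index $-1$. So the points of $\mathcal P_q$ cannot all be of this type.
\end{proof}

\begin{lemma}\label{Llimit}
When $q\to\infty$, the trace of $Df^q$ tends to $2$ uniformly on $\mathcal P_q$.
\end{lemma}

\begin{proof}
All the estimates below are uniform in $\varphi$. By \eqref{Emap}, the ratio $(1-\cos\theta_+)/(1-\cos\theta)$ lies between two positive constants, and so does $\theta_+/\theta$. Expanding the integral, we get
\begin{equation}\label{Etheta}
\theta_+=\theta-\tfrac23g(\varphi)\theta^2+O(\theta^3).
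\end{equation}
Hence $|\log(\theta_+/\theta)|\leq C\theta$ on the whole open annulus, for some constant $C$. Along an orbit in $\mathcal P_q$ we have $\sum\theta_i=\pi$. It follows that $\max\theta_i\leq e^{C\pi}\min\theta_i\leq\pi e^{C\pi}/q$.

Differentiating \eqref{Emap} gives
$$\rho(\varphi_+)\sin\theta_+\,d\theta_+=\rho(\varphi)\sin\theta\,d\theta-I\,(d\varphi+d\theta),\qquad I=\int_{-\theta}^{\theta_+}\dot\rho(\psi+u)\sin u\,du.$$
Using \eqref{Emap} again, we can write
$$I=\int_{-\theta}^{\theta_+}\big(g(\psi+u)-g(\psi)\big)\rho(\psi+u)\sin u\,du=\tfrac23\rho(\varphi)\dot g(\varphi)\theta^3+o(\theta^3).$$
Moreover, by \eqref{Etheta},
$$\rho(\varphi_+)\theta_+\sin\theta_+=\rho(\varphi)\theta^2\big(1+\tfrac23g(\varphi)\theta+o(\theta)\big).$$
We use the coordinates $a=d\varphi$ and $b=d\theta/\theta$ on the tangent spaces. Up to terms that are $o(\theta)(|a|+|b|)$, we obtain
$$a_+=a+2\theta b,\qquad b_+=b-\tfrac23\theta\big(\dot g(\varphi)a+g(\varphi)b\big).$$
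As $\varphi_+-\varphi=2\theta+O(\theta^2)$, the matrix of $DF$ in these coordinates is
$$\Id+(\varphi_+-\varphi)A(\varphi)+o(\varphi_+-\varphi),\qquad A=\begin{pmatrix}0&1\\-\dot g/3&-g/3\end{pmatrix}.$$
Along an orbit in $\mathcal P_q$, the steps $\varphi_{i+1}-\varphi_i$ are $O(1/q)$ and their sum is $2\pi$. The matrix $A$ is continuous, so Euler's scheme converges. Hence the trace of $Df^q$ tends uniformly to the trace of the monodromy, over one period, of the linear system
$$\dot a=b,\qquad\dot b=-\tfrac13(\dot ga+gb).$$
The periodic linear form $b+\frac13ga$ is constant along the solutions; it is the differential of the logarithm of Lazutkin's invariant $\theta\rho^{1/3}$. So $1$ is an eigenvalue of the monodromy. Its determinant is $\exp(-\frac13\int_0^{2\pi}g)=1$, and its trace is therefore $2$.
\end{proof}

By Lemmas \ref{Lindex} and \ref{Llimit}, for large $q$ the set $\mathcal P_q$ contains an orbit whose trace is in $(0,2]$. This orbit has least period $q$ and is not hyperbolic. \qed

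\end{document}
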